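\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}

\title[Bounds for the conjugacy class exponent]{A short proof of the bounds for the conjugacy class exponent of the finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D05, 20E45, 20G40}
\keywords{Finite simple groups, products of conjugacy classes, Bruhat decomposition}

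\begin{document}

\begin{abstract}
For a finite group $G$, let $e(G)$ be the least $b$ such that, for each $g\in G$, some non-empty product of at most $b$ conjugates of $g$ is trivial. Garonzi, Montijo and Zalesski bounded $e(G)$ for all nonabelian finite simple groups. We give a shorter proof of their theorem, which also improves several of the bounds. In particular, $e(G)\leq 6$ unless $G$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n>2$, $E_6(q)$ or ${}^2E_6(q)$. In these four cases $e(G)$ is at most $n$, $3n+3$, $18$ and $18$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Powers of a conjugacy class}

Let $G$ be a finite group and let $g^G$ be the conjugacy class of $g\in G$. Write $e(g)$ for the least $k\geq 1$ such that $1\in (g^G)^k$. The largest value of $e(g)$ on $G$ is the \emph{conjugacy class exponent} $e(G)$. Thus $e(g)\leq 2$ exactly when $g$ is \emph{real}, that is, conjugate to $g^{-1}$.

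Tiep and Zalesski \cite{TZ05} listed the simple groups with $e(G)=2$. For any nonabelian simple group, $e(G)$ is at most the covering number, the least $k$ such that $C^k=G$ for all non-trivial classes $C$. This number was studied in \cite{AH,EGH,Lev}. In types other than $A$ it gives little information on $e(G)$, because it grows with the rank. Garonzi, Montijo and Zalesski \cite[Theorem 1.6]{GMZ} obtained bounds for $e(G)$ in all simple groups of Lie type, and these do not depend on the rank outside the linear and unitary families. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The bounds for finite simple groups}

For a prime $p$ put
$$\kappa=3\ \text{ if } p\equiv 3 \pmod 4,\qquad \kappa=2\ \text{ otherwise}.$$

\begin{theor}\label{main}
Let $G$ be a finite simple group of Lie type in characteristic $p$. Then $e(G)\leq b$ for every entry $b$ of Tables $1$ and $2$ that applies to $G$.
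\end{theor}

The tables cover all entries of \cite[Tables 1, 2]{GMZ}, which are shown for comparison. No bound is weaker than the earlier one. For $E_6(q)$ and ${}^2E_6(q)$, note that $6\kappa=12$ if $p=2,5,13,17$, and that $6\kappa\leq 18$ always.

\begin{table}[ht]
\caption{Bounds for the classical groups}
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & conditions & $b$ & \cite{GMZ} & reference\\ \hline
as in Lemma \ref{quoted}(1) & & $2$ & $2$ & Lemma \ref{quoted}\\ \hline
$\PSL_2(q)$ & $q\equiv 3\pmod 4$ & $3$ & $3$ & Lemma \ref{sl2}\\
$\PSL_n(q)$ & $n>2$ & $n$ & $n$ & Proposition \ref{lin}\\
$\PSL_n(2)$ & $n=3,4,5$ & $3$ & $3$ & Lemma \ref{l52}\\
$\PSL_n(2)$ & $n>5$ & $4$ & $6$ & Proposition \ref{lin}\\
$\PSL_n(3)$ & $n>2$ & $6$ & $6$ & Proposition \ref{lin}\\
$\PSL_n(4)$ & $n>2$ & $12$ & $18$ & Proposition \ref{lin}\\ \hline
$\PSU_n(q)$, $n>2$ & $n=p^k$ & $n$ & $n$ & Proposition \ref{uni}\\
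 & $p=2$ & $2n-2$ & $2n-2$ & Proposition \ref{uni}\\
 & $p\nmid n$ & $\kappa n$ & $3n$ & Proposition \ref{uni}\\
 & $p\mid n$ & $\kappa(n+1)$ & $3n+3$ & Proposition \ref{uni}\\
 & $q=2$ & $12$ & $18$ & Proposition \ref{uni}\\
$\PSU_3(q)$ & $q>2$ & $3$ & $3$ & Lemma \ref{u3}\\
$\PSU_4(q)$ & $p>2$ & $4$ & $6$ & Theorem \ref{orth}\\ \hline
$\PSp_{2n}(q)$ & $q\equiv 3\pmod 4$ & $6$ & $6$ & Corollary \ref{minus}\\
$\PSp_4(q)$ & $q\equiv 3\pmod 4$ & $3$ & $3$ & Lemma \ref{sp4}\\ \hline
$P\Omega^\pm_d(q)$, $\Omega_d(q)$ & $d\geq 6$ & $4$ & $4$ or $8$ & Theorem \ref{orth}\\ \hline
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{Bounds for the exceptional groups}
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $p$ & $b$ & \cite{GMZ} & reference\\ \hline
${}^3D_4(q)$ & & $2$ & $2$ & Lemma \ref{quoted}\\
${}^2B_2(q)$, ${}^2G_2(q)$ & & $3$ & $3$ & Lemma \ref{quoted}\\ \hline
$E_6(q)$, ${}^2E_6(q)$ & $2,3,5,7,11$ & $6\kappa$ & $16,27,25,36,36$ & Theorem \ref{e6}\\
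 & $p>11$ & $6\kappa$ & $\min\{p,36\}$ & Theorem \ref{e6}\\ \hline
$G_2(q)$, $F_4(q)$, $E_7(q)$, $E_8(q)$ & $p>2$ & $2\kappa$ & $6$ & Theorem \ref{exc}\\
$F_4(q)$, ${}^2F_4(q)$, $E_7(q)$ & $2$ & $4$ & $4$ & Theorem \ref{exc}\\
$E_8(q)$ & $2$ & $4$ & $8$ & Theorem \ref{exc}\\ \hline
$G_2(q)$ & $2$ & $3$ & $3$ & Lemma \ref{g2}\\
${}^2F_4(2)'$ & $2$ & $3$ & $3$ & Lemma \ref{tits}\\ \hline
\end{tabular}}
\end{table}

\begin{corol}\label{all}
Let $G$ be a nonabelian finite simple group. If $G$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n>2$, then $e(G)\leq n$ or $e(G)\leq 3n+3$, respectively. If $G$ is $E_6(q)$ or ${}^2E_6(q)$, then $e(G)\leq 18$. In all other cases $e(G)\leq 6$.
\end{corol}

\subsection{The method and earlier work}

In the harder cases we find an element of a simple shape in the square of the class. There are three ways of doing this.

(a) The square of every class meets a Borel subgroup (Proposition \ref{borel}). This settles $E_6(q)$, ${}^2E_6(q)$, $\PSL_n(2)$, $\PSL_n(4)$ and $\PSU_n(2)$ at once, with the non-split tori playing no role.

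(b) In an orthogonal group, the square of every class contains an element that fixes a non-degenerate plane pointwise, and such elements are real (Theorem \ref{orth}). The argument is the same in odd and even characteristic.

(c) In the groups $E_7(q)$ and $E_8(q)$ that need separate treatment, the square of a unipotent class meets a unipotent radical consisting of real elements (Lemma \ref{unip}).

As a result, several ingredients of \cite{GMZ} are not needed: the calculations with GAP and CHEVIE, the generic character tables of $\PSU_3(q)$ and $G_2(q)$, the maximal subgroups of ${}^2F_4(q)$, the analysis of indecomposable orthogonal transformations in characteristic $2$, the theorem on three involutions from \cite{KT}, and the Guralnick--Tiep extension of Gow's theorem. The only character table that we inspect is that of the Tits group.

The earlier theorems on which the proof of Theorem \ref{main} rests are stated in Lemmas \ref{quoted}--\ref{factor}. All of them are also used in \cite{GMZ}, except Wonenburger's theorem on two involutions. Those in Lemma \ref{quoted} are themselves entries of the tables, there as here. No result proved in \cite{GMZ} is assumed, but several short arguments are adapted from that paper: Lemmas \ref{power}, \ref{typeA} and \ref{jordan}, Corollary \ref{minus}, the passage to a Levi subgroup in Lemma \ref{unip} (which already settles $E_7$), and Lemma \ref{tits}.

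Bruhat cells were applied to products of classes by Gordeev and Saxl \cite{GS}. For algebraic groups it is known that the largest cell meeting a class belongs to an involution, see \cite{CLT}. Our proof of this for $BN$-pairs follows the displacement arguments for buildings in \cite{AB,DPV}.

\medskip

\emph{Notation.} We write $g^x=x^{-1}gx$, and $|g|$ is the order of $g$. Except in Section 2.1, $H=\mathbf G^F$, where $\mathbf G$ is a simple, simply connected algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. Every simple group of Lie type other than ${}^2F_4(2)'$ is isomorphic to some $H/Z(H)$. In an expression $g=su$ the elements $s$ and $u$ are the semisimple and unipotent parts of $g$. For the basic structure theory we refer to \cite{Ca,MT}.

\section{Known facts and first observations}

\subsection{General remarks}

Let $H$ be any finite group. If $x\in (g^H)^a$ and $y\in (x^H)^b$, then $y\in (g^H)^{ab}$. Also, $e(g)$ is preserved by automorphisms and does not increase in quotients. We use these facts without comment.

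\begin{lemma}\label{power}
If $g=xy$ with $x,y\in H$, then $x^ky^k\in (g^H)^k$ for all $k\geq 1$.
\end{lemma}

\begin{proof}
Use induction and the identity $x^ky^k=(x^{k-1}gx^{1-k})\,x^{k-1}y^{k-1}$.
\end{proof}

\begin{lemma}\label{real}
Let $s\in H$ be real and $u\in C_H(s)$. If the elements of order $|u|$ in $C_H(s)$ form one conjugacy class of $C_H(s)$, then $su$ is real.
\end{lemma}

\begin{proof}
Let $s^x=s^{-1}$. Then $u^x\in C_H(s)$, so $u^{xy}=u^{-1}$ for some $y\in C_H(s)$. Hence $xy$ inverts $su$.
\end{proof}

\subsection{Known facts about groups of Lie type}

\begin{lemma}\label{quoted}
$(1)$ {\rm \cite[Theorem 1.2]{TZ05}} All elements are real in the following simple groups: $\PSp_{2n}(q)$ $(n\geq 1)$ and $P\Omega^+_{4n}(q)$ with $q\not\equiv 3\pmod 4$; $\Omega_{2n+1}(q)$ with $q\equiv 1\pmod 4$; and $\Omega_9(q)$, $P\Omega^+_8(q)$, $P\Omega^-_{4n}(q)$, ${}^3D_4(q)$ for all $q$.

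$(2)$ {\rm \cite{Lev}} If $n\geq 3$ and $q\geq 4$, then $\PSL_n(q)$ has covering number $n$.

$(3)$ {\rm \cite[Chapter 4, Theorem 4.1]{AH}} If $q>2$, then ${}^2B_2(q)$ has covering number $3$.

$(4)$ {\rm \cite[Proposition 3.7]{Ma}} If $q>3$, then each element of ${}^2G_2(q)$ is a product of at most two elements of order $3$. So $e({}^2G_2(q))\leq 3$ by Lemma {\rm \ref{power}}.
\end{lemma}

Let $\EE$ be the family consisting of the groups ${}^2B_2(q)$, $F_4(q)$, ${}^2F_4(q)$, $E_7(q)$, $E_8(q)$ with $p=2$, and $E_8(q)$ with $p=5$. Note that $\kappa=2$ for all of them.

\begin{lemma}[{\cite[Theorems 1.5, 1.8 and Proposition 10.11]{TZ04}}]\label{tz}
Let $u\in H$ be unipotent.

$(1)$ If $p>2$ and $H\notin\EE$, the generators of $\langle u\rangle$ lie in at most two classes of $H$.

$(2)$ If $p=2$ and $H\notin\EE$, then $u$ is real.

$(3)$ If $p=2$ and $H=F_4(q)$ or ${}^2F_4(q)$, then $u$ is conjugate to $u^m$ whenever $m\equiv 1\pmod 4$.
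\end{lemma}

\begin{lemma}\label{factor}
Let $G$ be a finite simple group of Lie type.

$(1)$ {\rm \cite[Theorem H]{EGH}} Each element of $G$ is a product of two unipotent elements.

$(2)$ {\rm \cite[Theorem 2]{Gow}} If $x\in G$ is regular semisimple, that is, $p\nmid |C_G(x)|$, then $(x^G)^2$ contains all non-trivial semisimple elements of $G$.

$(3)$ {\rm \cite{Wo,Gow81}} Let $V$ be a quadratic space over $\FF_q$ of dimension at least $6$ whose bilinear form is non-degenerate. Each element of $O(V)$ has the form $xy$ with $x,y\in O(V)$ and $x^2=y^2=1$.
\end{lemma}

\begin{lemma}\label{typeA}
Let $G=\PSL_n(q)$ or $\PSU_n(q)$ be simple.

$(1)$ $e(G)\leq p^a$, where $p^a$ is the least power of $p$ with $p^a\geq n$.

$(2)$ Let $m=n$ if $p\nmid n$, and $m=n+1$ otherwise. If $G=\PSU_n(q)$ and $s\in G$ is semisimple, then $1\in (s^G)^m$.
\end{lemma}

\begin{proof}
Unipotent elements satisfy $x^{p^a}=1$, so (1) follows from Lemmas \ref{factor}(1) and \ref{power}. By Lemmas \ref{factor}(2) and \ref{power}, for (2) it is enough to find $x\in\SU_n(q)$ with distinct eigenvalues and with $x^m$ scalar. Let $\pi$ permute cyclically an orthonormal basis of an $m$-dimensional unitary space. If $m=n$, take $x=\pi\cdot\diag(\det\pi,1,\ldots,1)$. If $m=n+1$, take the restriction of $-\pi$ to the orthogonal complement of the sum of the basis vectors.
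\end{proof}

\section{Reduction to semisimple elements and to a Borel subgroup}

Let $s\in H$ be semisimple. The group $C_{\mathbf G}(s)$ is connected reductive, and $F$ permutes the simple factors of the simply connected cover of its derived group. The fixed points of $F$ on this cover form a direct product of groups of the same kind as $H$, one for each orbit. We call them the \emph{components} of $C_H(s)$. Every unipotent element of $C_H(s)$ is the image of a unipotent element of this product.

A Suzuki component can occur only if $F$ interchanges long and short root subgroups. Comparing root systems, we see that no component lies in $\EE$ unless $H\in\EE$.

\begin{lemma}\label{jordan}
Let $g=su\in H$, and suppose that no component of $C_H(s)$ lies in $\EE$. Then $s^\kappa\in (g^H)^\kappa$.
\end{lemma}

\begin{proof}
It suffices to write $1$ as a product of $\kappa$ conjugates of $u$ under $C_H(s)$. This can be done in each component separately, so we may assume that $s=1$, $u\neq 1$ and $H\notin\EE$. For $p=2$ apply Lemma \ref{tz}(2).

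Let $p>2$. By Lemma \ref{tz}(1), the $k$ with $u^k\in u^H$ form a subgroup of index at most $2$ in $(\mathbb Z/|u|\mathbb Z)^\times$. This subgroup contains every quadratic residue modulo $p$. If $p\equiv 1\pmod 4$, it contains $-1$. If $p\equiv 3\pmod 4$, let $m$ be the least positive non-residue. Then $m-1$ and $-m$ are residues, and $u\cdot u^{m-1}\cdot u^{-m}=1$.
\end{proof}

\begin{corol}\label{minus}
Suppose that the Weyl group of $\mathbf G$ contains $-1$, as it does in types $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$, $E_8$. Then the semisimple elements of $H$ are real. If $g=su$ and no component of $C_H(s)$ lies in $\EE$, then $e(g)\leq 2\kappa$.
\end{corol}

\begin{proof}
Choose an $F$-stable maximal torus containing $s$. The element $-1$ of its Weyl group is fixed by $F$, so by the Lang--Steinberg theorem it has a representative in $H$. This representative inverts $s$ and $s^\kappa$. Now apply Lemma \ref{jordan}.
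\end{proof}

Let $(B,N)$ be the usual $BN$-pair of $H$ and $T=B\cap N$. Let $W=N/T$ have length function $\ell$, and let $\dot w\in N$ represent $w\in W$.

\begin{prop}\label{borel}
For every conjugacy class $C$ of $H$, the set $C^2$ meets $B$.
\end{prop}

\begin{proof}
Choose $w\in W$ of maximal length such that $C$ meets $BwB$. Then $C$ contains an element $\dot wb$ with $b\in B$, and $\dot w^2b^2\in C^2$ by Lemma \ref{power}. So it is enough to prove that $w^2=1$.

We first claim that $\ell(wr)<\ell(w)$ for each simple reflection $r$ with $rw\neq wr$. Let $v$ be a shortest element of $\{w,rw,wr,rwr\}$. Then $rv\neq vr$, so $\ell(rvr)=\ell(v)+2$ by the exchange condition. Put $P=B\cup BrB$. The class $C$ contains an element $x\dot vy$ with $x,y\in P$. As $|P:B|\geq 3$, we can choose $z\in P$ outside $Bx^{-1}\cup By$. Then
$$z(x\dot vy)z^{-1}=(zx)\,\dot v\,(yz^{-1})\in BrB\cdot \dot v\cdot BrB=BrvrB.$$
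The maximality of $\ell(w)$ gives $w=rvr$, and the claim follows.

Let $J$ be the set of simple roots $\alpha$ of $W$ with $w\alpha>0$, and let $w_J$ be the longest element of the subgroup generated by the corresponding reflections. By the claim these reflections commute with $w$. Hence $w$ fixes $J$ pointwise and commutes with $w_J$. If $\alpha\in J$, then $ww_J\alpha=w_J\alpha<0$. If $\alpha$ is a simple root outside $J$, then $w\alpha$ is negative and is not in the span of $J$, while $ww_J\alpha-w\alpha$ is in this span. So again $ww_J\alpha<0$. Therefore $ww_J$ is the longest element of $W$, and $w^2=(ww_J)^2=1$.
\end{proof}

\begin{corol}\label{torus}
Suppose that $H\notin\EE$ and that $1\in (t^H)^k$ for all $t\in T$. Then $e(H)\leq 2\kappa k$.
\end{corol}

\begin{proof}
Given $g\in H$, choose $b\in (g^H)^2\cap B$. The semisimple part of $b$ is conjugate to some $t\in T$. By Lemma \ref{jordan}, $t^\kappa\in (g^H)^{2\kappa}$. Hence $1\in (g^H)^{2\kappa k}$.
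\end{proof}

\section{Classical groups of small dimension}

\subsection{Groups $\PSL_2(q)$ and $\PSp_4(q)$}

The trace computation below is a special case of one in \cite{Mac}.

\begin{lemma}\label{sl2}
Let $H=\SL_2(q)$ with $q\equiv 3\pmod 4$, and let $a\in H$ be non-central. Then $(a^H)^3$ contains both $1$ and $-1$. In particular, $e(\PSL_2(q))\leq 3$.
\end{lemma}

\begin{proof}
As we may replace $a$ by $-a$, it suffices to show that $1\in (a^H)^3$. If $a$ is unipotent, this is Lemma \ref{jordan}. Otherwise $t=\tr a\neq 2$. After conjugation in $\GL_2(q)$ we may assume that $a$ is as follows, and we put
$$a=\begin{pmatrix}0&-1\\ 1&t\end{pmatrix},\qquad
z=\begin{pmatrix}\alpha&\beta\\ \beta+1-t(1+\alpha)&-1-\alpha\end{pmatrix}.$$
Then $\tr z=\tr(za)=-1$, and $\det z=1$ if and only if
$$\alpha^2-t\alpha\beta+\beta^2+\alpha+(1-t)\beta+1=0.$$
If $t=-2$, take $\alpha=-\beta=1/2$. If $t\neq -2$, the quadratic part is a non-degenerate binary form. It takes every value in $\FF_q$, so completing the square gives a solution. Now $z^3=(za)^3=1$, and Lemma \ref{power} applies to $a=z^{-1}\cdot za$.
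\end{proof}

\begin{lemma}\label{sp4}
If $q\equiv 3\pmod 4$, then $e(\PSp_4(q))\leq 3$.
\end{lemma}

\begin{proof}
Let $g=su\in H=\Sp_4(q)$. By Lemma \ref{jordan} and Corollary \ref{minus} we may assume that $s$ is not central and $u\neq 1$. If $\pm1$ are not eigenvalues of $s$, then $C_H(s)$ is $\GL_2(q)$ or $\GU_2(q)$, since it is not a torus. These groups have one class of elements of order $p$, so $g$ is real by Lemma \ref{real}.

Otherwise $s$ has a non-degenerate eigenspace of dimension $2$. Then $g=(a,b)\in\SL_2(q)\times\SL_2(q)$, where we may assume that $b$ is not central. The cube of the class of $a$ contains some $\varepsilon\in\{1,-1\}$, by Lemma \ref{sl2} or because $a$ is central. By the same lemma, $\varepsilon$ lies in the cube of the class of $b$. So $(g^H)^3$ contains a scalar.
\end{proof}

\subsection{Groups $\PSU_3(q)$}

\begin{lemma}\label{u3}
If $q>2$, then $e(\PSU_3(q))\leq 3$.
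\end{lemma}

\begin{proof}
By Lemma \ref{typeA}(1) we may assume that $p\neq 3$. Let $g=su\in\SU_3(q)$. By Lemmas \ref{typeA}(2) and \ref{jordan} we may also assume that $u\neq 1$ and $s$ is not scalar. Then $s$ has a non-degenerate eigenspace of dimension $2$, on which $u$ is a transvection. So in a basis in which the form is $v_1w_3^q+v_2w_2^q+v_3w_1^q$, the matrix $g$ is as below, with $\zeta\neq 0$ and $a\neq a^{-2}$. Put $c=(a-a^{-2})/\zeta$, choose $y\in\FF_{q^2}$ with $y^{q+1}=c^{-1}+c^{-q}$, and define $x$ as below:
$$g=\begin{pmatrix}a&0&\zeta\\ 0&a^{-2}&0\\ 0&0&a\end{pmatrix},\qquad
x=\begin{pmatrix}0&0&c^{-q}\\ 0&1&y\\ c&-cy^q&-1\end{pmatrix}.$$
The scalar products of the columns show that $x\in\GU_3(q)$. Moreover $\tr x=0$ and $\tr(xg)=a^{-2}+c\zeta-a=0$.

If $z\in\GU_3(q)$ has trace $0$, then so has $z^{-1}$, and $z^3$ is scalar by the Cayley--Hamilton theorem. Lemma \ref{power}, applied to $g=x^{-1}\cdot xg$, shows that a product of three $\GU_3(q)$-conjugates of $g$ is scalar. These are also $\SU_3(q)$-conjugates, because $g$ commutes with every $\diag(1,\lambda,1)$.
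\end{proof}

\subsection{Groups $\PSL_n(2)$, $n\leq 5$}

\begin{lemma}\label{l52}
If $n=3,4,5$, then $e(\PSL_n(2))\leq 3$.
\end{lemma}

\begin{proof}
Let $g\in\GL_n(2)$ be non-real. The polynomials $X+1$ and $X^2+X+1$ are self-reciprocal, so the characteristic polynomial of $g$ has an irreducible factor of degree at least $3$. If it has no repeated factor, then $g^{-1}$ is a product of two conjugates of $g$ by Lemma \ref{factor}(2). Otherwise $n=5$, and $g$ is conjugate to $\diag(A,I_2)$ or $\diag(A,J_2)$, where $A\in\GL_3(2)$ has order $7$ and $J_2$ is a Jordan block. In the first case $g$, $g^2$, $g^4$ are conjugate and have product $1$.

In the second case, for $D\in\GL_3(2)$ of order $7$, a row $r$, a column $c$ and $\gamma\in\FF_2$, put
$$M(r,D,c,\gamma)=\begin{pmatrix}1&r&\gamma\\ 0&D&c\\ 0&0&1\end{pmatrix}.$$
This matrix is conjugate to $\diag(D,J_2)$ if $\gamma+r(1+D)^{-1}c=1$, since its fixed space then has dimension $1$. Choose $r,c$ with $r(1+A^3)^{-1}c=1$. We have
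$$M(r,A^2,0,1)\,M(0,A,c,1)=M(rA,A^3,A^2c,rc).$$
Both factors are conjugate to $g$. Since $rc+rA(1+A^3)^{-1}A^2c=r(1+A^3)^{-1}c=1$ and $A^3$ is conjugate to $A^{-1}$, the product is conjugate to $g^{-1}$.
\end{proof}

\section{Classical groups}

The symplectic groups are covered by Corollary \ref{minus}.

\subsection{Orthogonal groups}

\begin{theor}\label{orth}
Let $V$ be a quadratic space of dimension $d\geq 6$ over $\FF_q$ whose bilinear form is non-degenerate. Then $e(\Omega(V))\leq 4$.
\end{theor}

\begin{proof}
Write $\Omega=\Omega(V)$. For a non-degenerate plane $U\subset V$, let $O(U)$ act trivially on $U^\perp$. The quadratic form takes all values on $U$, so the reflections in $O(U)$ generate $O(V)$ modulo $\Omega$. Thus $O(V)=\Omega\cdot O(U)$. An element of $\Omega$ that fixes $U$ pointwise commutes with $O(U)$. It is real in $O(V)$ by Lemma \ref{factor}(3), and therefore it is real in $\Omega$.

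It is now enough to find, for each non-real $g\in\Omega$, an element of $(g^\Omega)^2$ that fixes a non-degenerate plane pointwise. We use the following fact.

\smallskip
$(*)$ A subspace of codimension at most $k$ in a non-degenerate space of dimension at least $2k+2$ contains a non-degenerate plane.
\smallskip

\noindent Indeed, the radical of such a subspace has dimension at most $k$.

Write $g=xy$ with $x^2=y^2=1$, so that $g^x=g^{-1}$ and $x\notin\Omega$. Take any non-degenerate plane $U$, and choose $r\in O(U)$ with $xr\in\Omega$. Then
$$c=g\cdot g^{xr}=(gr^{-1}g^{-1})\,r$$
lies in $(g^\Omega)^2$ and fixes $(U+gU)^\perp$ pointwise. This subspace has codimension at most $2$ in $U^\perp$. If $d\geq 8$, we are done by $(*)$.

Let $d=6$ or $7$. If $r$ can be chosen to be a reflection, then $c$ fixes pointwise a subspace of codimension at most $2$ in $V$, and $(*)$ applies. Otherwise $q$ is odd and $\det x=\det y=1$. Then each of $x,y$ has an eigenspace of dimension at least $4$, so $x$ and $y$ have a common eigenvector. Choose $U$ to contain it. Now $(U+gU)^\perp$ has codimension at most $1$ in $U^\perp$, and $(*)$ applies again.
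\end{proof}

In particular, $e(G)\leq 4$ for $G=\PSL_4(q)\cong P\Omega_6^+(q)$ and for $G=\PSU_4(q)\cong P\Omega_6^-(q)$.

\subsection{Linear groups}

\begin{prop}\label{lin}
Let $n>2$. Then $e(\PSL_n(q))\leq 4,6,12$ for $q=2,3,4$, respectively, and $e(\PSL_n(q))\leq n$ for all $q$.
\end{prop}

\begin{proof}
For $q=2$ and $q=4$ apply Corollary \ref{torus} with $k=q-1$.

Let $g\in H=\SL_n(3)$. We may assume that $g$ is block diagonal and that its blocks are companion matrices. Form $y$ by replacing each block, say with polynomial $f$ of degree $d$, by the companion matrix of $X^d+f(0)$. The old and the new block have the same determinant and differ in at most one column. So each block of $x=gy^{-1}$ is a transvection or the identity. Thus $x^3=1$, and $y^3\in (g^H)^3$ by Lemma \ref{power}.

The roots of $X^d\pm1$ are closed under inversion, so $y$ is real in $\GL_n(3)$. The irreducible factors of $X^d\pm 1$ have odd multiplicity, namely a power of $3$. As the norm map of finite fields is surjective, it follows that multiplication by some unit of $\FF_3[X]/(X^d\pm1)$ has determinant $-1$. So $y$ commutes with a matrix of determinant $-1$. Hence $y$ is real in $H$, and $e(g)\leq 6$.

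The bound $n$ holds for $q\geq 4$ by Lemma \ref{quoted}(2). For $n=3$ and $q\leq 3$ it follows from Lemmas \ref{l52} and \ref{typeA}(1), and for $n=4$ from Theorem \ref{orth}. By the bounds just proved, only $\PSL_5(3)$ remains. Triangular matrices over $\FF_3$ have eigenvalues $\pm1$, so they are real in $\GL_5(3)=\SL_5(3)\times\{\pm1\}$. Thus $e(\SL_5(3))\leq 4$ by Proposition \ref{borel}.
\end{proof}

\subsection{Unitary groups}

\begin{prop}\label{uni}
Let $G=\PSU_n(q)$ be simple, $n>2$. Then $e(G)\leq\kappa n$ if $p\nmid n$, and $e(G)\leq\kappa(n+1)$ if $p\mid n$. Moreover, $e(G)\leq n$ if $n$ is a power of $p$, $e(G)\leq 2n-2$ if $p=2$, and $e(G)\leq 12$ if $q=2$.
\end{prop}

\begin{proof}
The first two bounds follow from Lemmas \ref{jordan} and \ref{typeA}(2), and the next two from Lemma \ref{typeA}(1). If $q=2$, then $T$ consists of diagonal matrices over $\FF_4$, and Corollary \ref{torus} applies with $k=3$.
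\end{proof}

\section{Exceptional groups}

\begin{theor}\label{e6}
If $H$ is of type $E_6(q)$ or ${}^2E_6(q)$, then $e(H)\leq 6\kappa$.
\end{theor}

\begin{proof}
Let $r_1,\ldots,r_6$ be the simple reflections of $\mathbf G$ in Bourbaki's numbering, and let $r_0$ be the reflection in the highest root. Put $\sigma=(r_1r_3)(r_6r_5)(r_0r_2)$. The three factors are rotations of order $3$ in mutually orthogonal planes, so $1+\sigma+\sigma^2=0$ on the weight lattice. The symmetry of the Dynkin diagram interchanges the first two factors and fixes the third. So $\sigma$ is fixed by $F$ and has a representative in $N$. As $t\,t^\sigma t^{\sigma^2}=1$ for all $t\in T$, Corollary \ref{torus} applies with $k=3$.
\end{proof}

\begin{lemma}\label{unip}
If $H\in\EE$ and $u\in H$ is unipotent, then $1\in (u^H)^4$.
\end{lemma}

\begin{proof}
In ${}^2B_2(q)$ we have $u^4=1$. In $F_4(q)$ and ${}^2F_4(q)$ use Lemma \ref{tz}(3) and the relation $u\cdot u\cdot u\cdot u^{-3}=1$.

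In the remaining cases we choose a maximal parabolic subgroup $QL$, with unipotent radical $Q$, whose Levi subgroup $L$ is of a type outside $\EE$. We may assume that $u\in QL$. The image of $u$ in $L$ is real by Lemma \ref{jordan}, applied to the simply connected group of this type. So $(u^H)^2$ meets $Q$, and it suffices to show that every $x\in Q$ is real in $H$.

(i) $H=E_7(q)$, $p=2$. Take $L$ of type $E_6$. Then $Q$ is elementary abelian.

(ii) $H=E_8(q)$, $p=5$. Take $L$ of type $E_7$. The centre $Z$ of $Q$ is the root subgroup of the highest root $\theta$, and the commutator form on the $\FF_q$-space $Q/Z$ is non-degenerate. The torus element $h_\theta(a)$ acts as $a$ on $Q/Z$ and as $a^2$ on $Z$. If $x\in Z$, then $h_\theta(2)$ inverts $x$. If $x\notin Z$, then $x^Q=xZ$, and $h_\theta(-1)$ maps this coset to $x^{-1}Z$.

(iii) $H=E_8(q)$, $p=2$. Write the roots as $\pm\varepsilon_i\pm\varepsilon_j$ and $\frac12(\pm\varepsilon_1\pm\cdots\pm\varepsilon_8)$, the latter with an even number of minus signs. Let $Q$ correspond to the roots with positive $\varepsilon_8$-coordinate, so that $L$ is of type $D_7$. The $14$ roots $\varepsilon_8\pm\varepsilon_i$ give a central subgroup $Z$ of $Q$, which is the natural module for $L'\cong\Omega^+_{14}(q)$. The other $64$ roots give the $\FF_q$-space $Q/Z$. Write $Q/Z=V_+\oplus V_-$ according to the sign of the $\varepsilon_1$-coordinate.

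Squaring induces a quadratic map $Q/Z\to Z$ whose polarization is the commutator map. Let $\varphi_\pm$ be the coordinate function on $Z$ belonging to the root $\varepsilon_8\pm\varepsilon_1$. The $32$ roots of $V_\pm$ fall into $16$ pairs with sum $\varepsilon_8\pm\varepsilon_1$, and no other pair of roots of $Q$ has this sum. By the commutator formula, $\varphi_\pm(x^2)=f_\pm(x_\pm)$. Here $x_\pm$ is the component of $xZ$ in $V_\pm$, and $f_\pm$ is a quadratic form on $V_\pm$ whose bilinear form is non-degenerate.

Let $\varphi$ be a linear form on $Z$ that vanishes on the subspace $\{[x,y]:y\in Q\}$. The dual of $Z$ is again the natural module, and $\varphi_+,\varphi_-$ span a hyperbolic plane in it. By Witt's theorem, after conjugating $x$ and $\varphi$ by an element of $L'$ we may assume that $\varphi=a_+\varphi_++a_-\varphi_-$. Then $xZ$ lies in the radical of the bilinear form of $a_+f_+\oplus a_-f_-$. So $a_+x_+=a_-x_-=0$, and hence $\varphi(x^2)=0$. As this holds for every such $\varphi$, we have $x^2=[x,y]$ for some $y\in Q$. Thus $x^y=x^3=x^{-1}$.
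\end{proof}

\begin{theor}\label{exc}
If $H$ is $G_2(q)$, $F_4(q)$, ${}^2F_4(q)$, $E_7(q)$ or $E_8(q)$, then $e(H)\leq 2\kappa$.
\end{theor}

\begin{proof}
Let $g=su\in H$. By Corollary \ref{minus} we may assume that $C_H(s)$ has a component in $\EE$. Then $H\in\EE$, so $Z(H)=1$ and $\kappa=2$. By Lemma \ref{unip} we may assume that $s\neq 1$. The root system of $C_{\mathbf G}(s)$ is then a proper subsystem. This leaves two cases, both with $p=2$: either $H=E_8(q)$ and the component is of type $E_7$, or $H={}^2F_4(q)$ and it is of type ${}^2B_2$.

Let $\mathbf X$ be a corresponding simple factor of $C_{\mathbf G}(s)$, and take roots with respect to an $F$-stable maximal torus of $C_{\mathbf G}(s)$. The roots orthogonal to those of $\mathbf X$ define a subgroup $\mathbf Y$ of type $A_1$ or $B_2$, respectively. As $p=2$, the groups $\mathbf X$ and $\mathbf Y$ commute and have trivial centres. The product $\mathbf X\times\mathbf Y$ contains the torus and all simple factors of $C_{\mathbf G}(s)$, so it contains $g$. Also $s\in\mathbf Y$, because $s$ centralizes $\mathbf X$. Since $s\neq 1$, it does not centralize $\mathbf Y$. So $\mathbf X$ is the only factor of its type, and $\mathbf X$ and $\mathbf Y$ are $F$-stable.

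Thus $g=xy$, where $x\in\mathbf X^F$ is unipotent and $y$ lies in $\mathbf Y^F\cong\SL_2(q)$ or ${}^2B_2(q)$. Each element of $\mathbf Y^F$ is either semisimple, hence real, or of order dividing $4$. So a product of four $\mathbf Y^F$-conjugates of $y$ is trivial. The same holds for $x$ in $\mathbf X^F$ by Lemma \ref{unip}. Therefore $1\in (g^H)^4$.
\end{proof}

\begin{lemma}\label{g2}
If $q>2$ is even, then $e(G_2(q))\leq 3$.
\end{lemma}

\begin{proof}
Let $g=su\in H=G_2(q)$ be non-real. Then $s\neq 1$ and $u\neq 1$, by Lemma \ref{tz}(2) and Corollary \ref{minus}. As $|s|$ is odd, the root system of $C_{\mathbf G}(s)$ is of type $A_1$ or $A_2$. In both cases the involutions of $C_H(s)$ form one class, so $u^2\neq 1$ by Lemma \ref{real}. Hence $K=C_H(s)$ is $\SL_3(q)$ or $\SU_3(q)$, and $s^3=1$.

We may assume that $u\in U\setminus Z(U)$, where $U$ is the upper unitriangular subgroup of $K$. We have $u^U=uZ(U)$, and the elements $\diag(a,1,a^{-1})$ with $a\in\FF_q^\times$ induce all non-zero $\FF_q$-scalars on $U/Z(U)$. So $u^K$ contains every element of $U$ whose image in $U/Z(U)$ is a non-zero $\FF_q$-multiple of the image $\bar u$ of $u$. Choose $a\in\FF_q\setminus\{0,1\}$ and $v\in U$ with $\bar v=a\bar u$. Then $u$, $v$ and $(uv)^{-1}$ lie in $u^K$. So $1=s^3\in (g^H)^3$.
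\end{proof}

\begin{lemma}\label{tits}
$e({}^2F_4(2)')\leq 3$.
\end{lemma}

\begin{proof}
Let $G={}^2F_4(2)'$. By Frobenius' formula, $1\in (g^G)^3$ if and only if $S=\sum_\chi\chi(g)^3/\chi(1)\neq 0$, where $\chi$ runs over the irreducible characters. We use \cite[p.~75]{At}. The non-trivial irreducible characters of degree less than $78$ are two complex conjugate pairs, of degrees $26$ and $27$. The non-real classes are $8A$ and $8B$, with centralizers of order $32$, and $16A$--$16D$, with centralizers of order $16$. Recall that $\sum_\chi|\chi(g)|^2=|C_G(g)|$.

On $8A$ and $8B$ the first pair vanishes and the second takes the values $-1\pm 2i$. Hence $S\geq 1+22/27-21^{3/2}/78>0$. On $16A$--$16D$ both pairs take purely imaginary values, so their terms cancel. Hence $S\geq 1-15^{3/2}/78>0$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{all}}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
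We have $e(H/Z(H))\leq e(H)$, so each row of Tables 1 and 2 follows from the statement named in its last column.
\end{proof}

\begin{proof}[Proof of Corollary {\rm \ref{all}}]
Every simple group of Lie type occurs in the tables up to isomorphism, so for these groups the corollary follows from Theorem \ref{main}. For the others we argue as in \cite{GMZ}. By \cite[Lemma 2.3 and Theorem 4.1]{Ma}, an element of an alternating or sporadic simple group is a product of at most two elements of order $3$, unless it lies in one of the classes listed in \cite[Table 1]{Ma}. Those classes are real by \cite{At}. So $e(G)\leq 3$ by Lemma \ref{power}.
\end{proof}

\end{document}
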